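\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}
\let\Gamma=\varGamma
\let\Omega=\varOmega
\let\Sigma=\varSigma
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\scru}{\mathscr{U}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sminus}{\smallsetminus}
\newcommand{\bG}{\overline{\Gamma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\autf}{\Aut_{\calf}}
\newcommand{\homf}{\Hom_{\calf}}
\newenvironment{enuma}{\begin{enumerate}[{\rm(a)}]}{\end{enumerate}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Thmm}{Theorem}
\renewcommand{\theThmm}{\Alph{Thmm}}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

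\title[Fusion realizable modules for Mathieu groups]
{Fusion realizable modules for Mathieu groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oliver classified the modules for Mathieu groups and their covers that can
occur as self-centralizing, nonnormal subgroups in saturated fusion systems.
We give a short proof of this classification, for all primes, starting from
one inequality for one elementary abelian subgroup. We also show by examples
that the original statement needs two corrections, and we prove it with
these in place.
\end{abstract}

\maketitle

Let $p$ be a prime, $A$ a finite elementary abelian $p$-group, and $\Gamma$
a subgroup of $\Aut(A)$. Following Oliver \cite{O}, call $(\Gamma,A)$
\emph{fusion realizable} if $A$ is a subgroup of a finite $p$-group $S$ which
carries a saturated fusion system $\calf$ with
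\[ C_S(A)=A,\qquad \autf(A)=\Gamma,\qquad A\ntrianglelefteq\calf. \]
The main theorem of \cite{O} lists the possibilities for such a pair when
$O^{p'}(\Gamma)$ is a covering group of a Mathieu group. We prove it here in
the following form.

\begin{Thmm}\label{ThA}
Let $(\Gamma,A)$ be fusion realizable, and suppose that $G=O^{p'}(\Gamma)$ is
quasisimple and $M=G/Z(G)$ is one of the five Mathieu groups. Put
\[ A_0=[G,A]/C_{[G,A]}(G)\qquad\text{and}\qquad\bG=\Gamma/C_\Gamma(A_0). \]
Then either $Z(G)$ contains a transvection of $A$, or else $G$ acts
faithfully on $A_0$ and one of the following holds:
\begin{enuma}
\item $p=2$, and $A_0$ is the Todd module for $\bG\cong M_{22}$, $M_{23}$, or
$M_{24}$, or the Golay module for $\bG\cong M_{24}$;
\item $p=3$, $\bG\cong M_{11}$, $M_{11}\times C_2$, or $2M_{12}$, and $A_0$ is
the Todd or Golay module for $G$;
\item $p=11$, $G\cong2M_{12}$ or $2M_{22}$, $\bG/Z(G)\cong\Aut(M)\times C_5$,
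and $A_0$ is simple of dimension $10$.
\end{enuma}
\end{Thmm}

In \cite[Theorem A]{O}, the alternative of a central transvection is absent,
and $\Gamma$ stands in place of $\bG$. \emph{That statement is false as
written}, and both changes are needed. Example \ref{ex:transv} is a fusion
realizable pair with $p=2$ and $\Gamma\cong2M_{12}$, and Example
\ref{ex:product} is one with $p=2$ and $\Gamma\cong M_{22}\times C_3$.
The changes give up nothing that is true. A central transvection has order
$p$, whereas $|Z(G)|$ is prime to $p$ in (a)--(c), so the original conclusion
fails for every pair that has one. A central transvection also acts
trivially on $A_0$, so the two statements coincide whenever $\Gamma$ is
faithful on $A_0$.

For $p=2,3$, the proof in \cite{O} uses recursively defined sets of triples,
centralizer subsystems, Brauer character estimates, and coordinate
computations in three particular modules. For $p>3$, it quotes the
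classification by Craven, Oliver, and Semeraro \cite{COS}. We use instead a
single elementary abelian subgroup $1\ne B\le\Gamma$ such that
\[ \dim C_{A/C_A(B)}(t)\le\rk(B)\qquad\text{for all $t\in B^\#$.} \]
Since $G$ is generated by two or three conjugates of any noncentral element,
this bounds $\dim[G,A]$. When $p\le5$, just three unwanted simple modules
survive the bound. Two are removed by counting fixed points on $24$ letters,
and the third by the $2$-rank of $GU_4(2)$. For larger primes, the choice
that produces $B$ also produces an element of a Sylow normalizer in $\Gamma$
with known eigenvalues, and this replaces the appeal to \cite{COS}.

Several of the ideas come from earlier work. Lemma \ref{l:extremal} is a
variant of the arguments of Goldschmidt \cite[Corollary 4]{Go} and Oliver
\cite[Proposition 2.2]{O}; the difference is a choice of subgroup that works
for all $t$ at once. Equation \eqref{e:equal} and the use of $H^1$ in Step 2
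below both have counterparts in \cite[\S3]{O}. The content of Proposition
\ref{p:order-p}, and the use of Green correspondence for modules with one
nontrivial Jordan block, go back to \cite{COS}. Bounding dimensions by means
of conjugate generators is a standard device; see, e.g.,
\cite[Lemma 2.1]{DPZ}. No result of \cite{O} or \cite{COS} is assumed.

Section \ref{s:background} lists the facts that we quote. The arguments
involving fusion systems are all in Section \ref{s:criteria}, and Theorem
\ref{ThA} is proved in Section \ref{s:Mathieu}. The two examples are in
Appendix \ref{s:examples}.

\bigskip

\noindent\textbf{Notation and terminology:} We write $B^\#=B\sminus\{1\}$,
and $\rk_p(M)$ for the $p$-rank of $M$. Conjugation is on the left:
$c_t(x)=txt^{-1}$. A \emph{transvection} of $A$ is an automorphism $z$ of order
$p$ with $\dim[z,A]=1$. Dimensions are over $\F_p$ unless another field is
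named.

\section{Background results}\label{s:background}

Our terminology for fusion systems is that of \cite{AKO}. The next
proposition consists of the two saturation axioms, together with Lemma
I.2.6(c) and Corollary I.4.7(a) of that book.

\begin{Prop}\label{p:fusion}
Let $\calf$ be a saturated fusion system over $S$, and let $P\le S$.
\begin{enuma}
\item If $P$ is fully normalized, then it is fully centralized and
$\Aut_S(P)$ is a Sylow $p$-subgroup of $\autf(P)$.
\item If $\varphi\in\homf(P,S)$ and $\varphi(P)$ is fully centralized, then
$\varphi$ extends in $\calf$ to the group of all $g\in N_S(P)$ with
$\varphi c_g\varphi^{-1}\in\Aut_S(\varphi(P))$.
\item There is $\psi\in\homf(N_S(P),S)$ with $\psi(P)$ fully normalized.
\item If $P$ is abelian and strongly closed, then $P\trianglelefteq\calf$.
\end{enuma}
\end{Prop}

For the rest of the section, $G$ is quasisimple and $M=G/Z(G)$ is a Mathieu
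group. Points (a)--(c) below can be found in \cite{Atlas} and
\cite[\S\S5.3, 5.6]{GLS}. Point (d) was verified by computer in
\cite[Theorem 3.1]{DPZ}, and again in \cite[Theorem 1.3]{FMOW}.

\begin{Prop}\label{p:groups}
\begin{enuma}
\item The Schur multipliers of $M_{12}$ and $M_{22}$ are $C_2$ and $C_{12}$,
and both groups have $|\Out(M)|=2$. For the other three groups, the
multiplier and $\Out(M)$ are trivial. The outer automorphism of $M_{12}$
exchanges two classes of maximal subgroups isomorphic to $M_{11}$.
\item The $2$-ranks of $M_{11},M_{12},M_{22},M_{23},M_{24}$ are $2,3,4,4,6$,
and each has $3$-rank $2$. The other primes that can divide $|M|$ are
$5,7,11,23$, each to the first power only.
\item No automorphism of $M$ inverts an element of order $7$ or $23$. The
normalizer of a subgroup of order $11$ is a Frobenius group of order $55$,
except in $M_{24}$, where it is a Frobenius group of order $110$.
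\item $M$ is generated by three conjugates of any involution, and by two
conjugates of any element of odd prime order.
\end{enuma}
\end{Prop}

Elements that generate $G$ modulo $Z(G)$ generate $G$. So if
$t\in G\sminus Z(G)$ has order $p$ and $W$ is an $\F_pG$-module, then (d) gives
\begin{equation}\label{e:gen}
\dim[G,W]\le\begin{cases}3\dim[t,W]&\text{if $p=2$}\\
2\dim[t,W]&\text{if $p$ is odd.}\end{cases}
\end{equation}

The information on simple modules that we need is taken from
\cite{Atlas,JLPW}, except for point (d), which is part of
\cite[Lemma 6.1]{MS}.

\begin{Prop}\label{p:modules}
For $p=2,3,5,11$, Table \ref{tbl} lists all nontrivial simple
$\F_pG$-modules whose dimension is at most the stated bound. Moreover:
\begin{enuma}
\item They are absolutely simple, except for the module for $3M_{22}$, which
is $\F_4^6$ with an invariant nondegenerate hermitian form.
\item The outer automorphism of $M_{12}$ exchanges the two modules of
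dimension $6$ for $p=3$, and the two of dimension $11$ for $p=11$.
\item In characteristic $11$, the groups $2M_{12}$ and $2M_{22}$ have
self-dual, faithful, absolutely simple modules of dimension $12$ and $56$,
respectively.
\item $H^1(M_{22};V)=0$ for one of the two $10$-dimensional simple
$\F_2M_{22}$-modules $V$.
\end{enuma}
\end{Prop}

\begin{table}[ht]
\[ \renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
p&\text{bound}&\text{group acting faithfully: dimensions}\\\hline
2&18&M_{11}\colon10;\quad M_{12}\colon10;\quad M_{22}\colon10,10;\quad
3M_{22}\colon12;\\
&&M_{23}\colon11,11;\quad M_{24}\colon11,11\\
3&8&M_{11}\colon5,5;\quad 2M_{12}\colon6,6\\
5&8&\text{none}\\
11&12&M_{11}\colon9,10,10,11;\quad M_{12}\colon11,11;\\
&&2M_{12}\colon10,10,12;\quad 2M_{22}\colon10,10
\end{array} \]
\caption{Small simple modules. For $p=2,3$, each pair of equal dimensions
consists of the Golay module and its dual, the Todd module.}\label{tbl}
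\end{table}

Being perfect, $G$ acts trivially on any module whose composition factors
are all trivial. This has the following consequence.

\begin{Lem}\label{l:one}
If a faithful $\F_pG$-module $W$ has just one nontrivial composition factor
$V$, then $[G,W]/C_{[G,W]}(G)\cong V$ and $C_G(V)=O_p(G)$.
\end{Lem}

\begin{proof}
By the preceding remark, $[G,W]/C_{[G,W]}(G)$ has no nonzero trivial submodule
or quotient, and so it is simple. The group $C_G(V)$ acts trivially on every
composition factor of $W$ and hence is a $p$-group, while $O_p(G)$ acts
trivially on every simple module.
\end{proof}

For $p=11$, we also use Green correspondence in its simplest case
\cite[\S\S5, 6, 10]{Al}.

\begin{Prop}\label{p:Green}
Let $k$ be algebraically closed of characteristic $p$. Let $T$ be a Sylow
$p$-subgroup of $G$ of order $p$, put $N=N_G(T)$, and suppose $N/T$ is abelian.
\begin{enuma}
\item The restriction to $N$ of an indecomposable $kG$-module is the direct
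sum of a projective module and at most one other indecomposable module. Each
indecomposable $kN$-module is a single Jordan block for $T$.
\item If $W,W'$ are $kG$-modules and some $kN$-homomorphism $W\to W'$ does not
factor through a projective module, then $\Hom_{kG}(W,W')\ne0$.
\end{enuma}
\end{Prop}

\section{Two criteria for realizability}\label{s:criteria}

Throughout this section, $\calf$ is a saturated fusion system over $S$ that
realizes $(\Gamma,A)$.

Suppose first that $A$ is weakly closed, so that $A\trianglelefteq S$. Let
$\scru$ be the set of subgroups $U\nleq A$ of $S$ that are $\calf$-conjugate to
subgroups of $A$. It is nonempty by Proposition \ref{p:fusion}(d). Call
$U\in\scru$ \emph{extremal} if $|U\cap A|$ is as large as possible and, subject
to that, $|U|$ is as large as possible.

\begin{Lem}\label{l:extremal}
Assume $A$ is weakly closed. Let $U$ be extremal, let $t\in U\sminus A$, and put
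\[ Y=U\cap A,\qquad Q=Y\gen t,\qquad N=N_A(Q). \]
Then $N/Y=C_{A/Y}(t)\ne1$ and $|N|\le|U|$. Also, there is
$\psi\in\homf(N_S(Q),S)$ with $\psi(Q)\le A$ and $\psi(N)\in\scru$.
\end{Lem}

\begin{proof}
Since $Q\cap A=Y$, an element $a\in A$ normalizes $Q$ exactly when $[a,t]\in Y$.
Thus $N/Y=C_{A/Y}(t)$, which is nontrivial because $|Y|<|U|\le|A|$.

Choose $\psi\in\homf(N_S(Q),S)$ with $\psi(Q)$ fully normalized. There is an
$\calf$-isomorphism from a subgroup of $A$ onto $\psi(Q)$. It extends to $A$ by
Proposition \ref{p:fusion}(b), and the extension maps $A$ to itself. Hence
$\psi(Q)\le A$.

If $\psi(N)\le A$, then $NQ\in\scru$ and $NQ\cap A\ge N>Y$, contrary to the
choice of $U$. So $\psi(N)\in\scru$. Since $\psi(N)\cap A\ge\psi(Y)$, the
choice of $U$ now gives $|N|\le|U|$.
\end{proof}

For $t$ of order $p$ acting on an $\F_p$-space $W$, the number of Jordan blocks
is $\dim C_W(t)=\dim W/[t,W]$. The two formulas show that this number cannot
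increase on passing to a submodule or to a quotient.

\begin{Prop}\label{p:B}
There is an elementary abelian $p$-subgroup $B\le\Gamma$, of rank $m\ge1$, such
that each $t\in B^\#$ has at most $m$ Jordan blocks on $A/C_A(B)$. Hence for
each $t\in B^\#$ and each $B$-subquotient $V$ of $A$,
\begin{equation}\label{e:B}
\dim V/(C_V(B)+[t,V])\le m\qquad\text{and}\qquad\dim[t,V]\le(p-1)m.
\end{equation}
If $A$ is not weakly closed, one can arrange that $\dim A/C_A(B)\le m$.
\end{Prop}

\begin{proof}
If $A$ is weakly closed, let $U$ be extremal. If not, let $U\ne A$ be an
$\calf$-conjugate of $A$ in $N_S(A)$. (Any conjugate will do when
$A\trianglelefteq S$; otherwise conjugate $A$ by an element of
$N_S(N_S(A))\sminus N_S(A)$.) Put $Y=U\cap A$ and $B=\Aut_U(A)$. Then
$Y\le C_A(B)$, and $B\cong U/Y$ since $C_S(A)=A$. In the first case,
$|C_{A/Y}(t)|\le|B|$ for all $t\in B^\#$ by Lemma \ref{l:extremal}. In the
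second case, $|A/Y|=|B|$. As $A/C_A(B)$ is a quotient of $A/Y$, this proves
the first and last statements.

Both $V/C_V(B)$ and $V/C_V(t)\cong[t,V]$ are subquotients of $A/C_A(B)$, so $t$
has at most $m$ Jordan blocks on each. Those on $[t,V]$ have size at most
$p-1$. This gives \eqref{e:B}.
\end{proof}

When the Sylow $p$-subgroups of $\Gamma$ have order $p$, the map $\psi$ in
Lemma \ref{l:extremal} interchanges the roles of $U$ and $N$. We exploit this
symmetry to get more information.

\begin{Prop}\label{p:order-p}
Assume that $p$ is odd, that $\Gamma$ has a Sylow $p$-subgroup $T=\gen\tau$ of
order $p$, and that $\dim[\tau,A]>1$. Let $\lambda$ generate $\F_p^\times$. Then
$\tau$ has exactly one nontrivial Jordan block on $A$. Also, there is
$\gamma\in\Gamma$ with $\gamma\tau\gamma^{-1}=\tau^\lambda$ that acts on
$C_A(\tau)$ either trivially or as $\diag(1,\dots,1,\lambda^{-1})$.
\end{Prop}

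\begin{proof}
By the last statement of Proposition \ref{p:B}, $A$ is weakly closed. So
$|S:A|=p$, and we may assume $\Aut_S(A)=T$. The extremal subgroups are now just
the members of $\scru$ of largest order. Let $U$ be one of them, choose
$t\in U$ inducing $\tau$, and put
\[ Y=U\cap A,\qquad N=N_A(U),\qquad X=N_S(U)=NU,\qquad N_1=N_A(X). \]
Lemma \ref{l:extremal}, with $Q=U$, gives $|N:Y|=p$. Hence $A/Y$ is a single
Jordan block and $Y\le C_A(\tau)\le N$. Its quotient $A/C_A(\tau)$ is also a
single block, which proves the first claim. As $\dim A/Y\ge2$, the group
$N_1/N=C_{A/N}(t)$ has order $p$. Thus $|N_1|=|X|=p|U|$, and the maximality of
$|U|$ shows that
\begin{equation}\label{e:N1}
\text{every $\calf$-conjugate of $N_1$ lies in $A$, and no
$\calf$-conjugate of $X$ does.}
\end{equation}
Take $\chi\in\homf(N_S(X),S)$ with $\chi(X)$ fully normalized. By \eqref{e:N1},
$\chi(N)\le A$ and $\chi(U)\nleq A$. So $\chi(U)$ is extremal, and its
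normalizer, having order $p|U|$, is $\chi(X)$. We may therefore assume that $X$
is fully normalized.

We have $X/Y=N/Y\times U/Y\cong C_p\times C_p$. The $p$-group $\Aut_{N_1}(X)$
centralizes $N$ and does not normalize $U$. With $\psi$ as in Lemma
\ref{l:extremal}, the subgroup $\psi(N)$ is again extremal. By comparing
orders, we see that the groups that correspond to $Y,N,X$ for it are
$\psi(Y),\psi(U),\psi(X)$. Transporting back along $\psi$, we obtain a
$p$-subgroup of $\autf(X)$ that centralizes $U$ and does not normalize $N$.
These two $p$-groups centralize $Y$ and together induce $SL_2(p)$ on $X/Y$. So
some $\alpha\in\autf(X)$ centralizes $Y$, acts on $U/Y$ as $\lambda$, and acts
on $N/Y$ as $\lambda^{-1}$.

The elements of $\autf(X)$ that act trivially on $Y$, $N/Y$, and $X/N$ form a
$p$-group. It contains the Sylow subgroup $\Aut_S(X)$, and so is equal to it.
Thus $\alpha$ normalizes $\Aut_S(X)$, and extends to an $\calf$-automorphism of
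$N_S(X)$. By \eqref{e:N1}, the extension restricts to some
$\beta\in\autf(N_1)$, and $\beta c_t\beta^{-1}=c_t^\lambda$ on $N_1$.

Each $\calf$-conjugate of $N_1$ lies in $A$ and has order greater than
$|C_A(\tau)|$, so its centralizer in $S$ is $A$. Hence $N_1$ is fully
centralized, and $\beta$ extends to an $\calf$-automorphism of $S=A\gen t$. Let
$\gamma$ be the restriction of this automorphism to $A$. It normalizes $T$, and
$\gamma\tau\gamma^{-1}=\tau^\lambda$ since $T$ is faithful on $N_1$. Finally,
$\gamma$ agrees with $\alpha$ on $N$, and $C_A(\tau)$ is either $Y$ or $N$.
\end{proof}

\section{Modules for Mathieu groups}\label{s:Mathieu}

We begin with the three modules that a dimension bound does not exclude. For
$k=1,2$, regard $M_{24-k}$ as the pointwise stabilizer in $M_{24}$ of a
$k$-element subset $\Delta$ of the $24$-point set $\Omega$. Its Golay module
consists of the words of the binary Golay code that are disjoint from
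$\Delta$, and has dimension $12-k$.

Recall the following facts \cite[Chapters 10--11]{CS}. Codewords have size
$0$, $8$, $12$, $16$, or $24$, and any two meet in an even number of points.
The fixed points of an involution $t\in M_{24-k}$ form an octad
$O_t\supseteq\Delta$. The set $\Omega\sminus O_t$ is an affine $4$-space over
$\F_2$ on which $t$ is a translation, and the codewords disjoint from $O_t$
are the supports of its affine functions.

\begin{Lem}\label{l:three}
Let $V$ be the Golay module for $K=M_{22}$ or $M_{23}$, or the
$12$-dimensional simple module for $K=3M_{22}$. Then $K$ has no elementary
abelian subgroup $B$ of order $16$ such that
\begin{equation}\label{e:equal}
\dim[t,V]=4\quad\text{and}\quad C_V(t)=C_V(B)+[t,V]
\qquad\text{for all $t\in B^\#$.}
\end{equation}
\end{Lem}

\begin{proof}
Assume that $B$ is such a subgroup, and let $t\in B^\#$.

Suppose $V$ is a Golay module, and consider the linear map $w\mapsto w\cap O_t$
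on $C_V(t)$. Its kernel contains $[t,V]$. The kernel consists of $t$-invariant
affine functions, and so has dimension at most $4$. Since
$\dim C_V(t)\ge6$, it follows from \eqref{e:equal} that there are
$w_1,w_2\in C_V(B)$ whose intersections with $O_t$ are linearly independent.

Let $H$ be an affine hyperplane of $\Omega\sminus O_t$ that is moved by $t$.
For $w\in C_V(t)$, the number $|w\sminus O_t|=2|w\cap H|$ is divisible by $4$.
As $w$ avoids $\Delta$, this forces $|w\cap O_t|=0$ or $4$. Thus $w_1$, $w_2$,
and $w_1+w_2$ all meet $O_t$ in four points, and so $w_1$ and $w_2$ cut $O_t$
into four $B$-invariant pairs.

Since $t$ was arbitrary, each point stabilizer $B_x$ is either trivial or of
order at least $8$. Now
\[ \sum_{x\in\Omega}(|B_x|-1)=\sum_{t\in B^\#}|O_t|=120<24\cdot7, \]
so $B$ has a regular orbit. That orbit must be $\Omega\sminus O_t$. But then
the $B$-invariant codeword $w_1$ has size $4$ or $20$, which is impossible.

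Suppose next that $V$ is the unitary space $\F_4^6$. Then $C_V(t)=[t,V]^\perp$
has $\F_4$-dimension $4$ and radical $[t,V]$. By \eqref{e:equal}, $C_V(B)$
contains a complement $L$ to this radical, and $L$ is a nondegenerate plane.
So $B$ embeds in the isometry group $GU_4(2)$ of $L^\perp$. This group has
$2$-rank $4$ \cite[Table 3.3.1]{GLS}, so $B$ contains the central involution of
a Sylow $2$-subgroup, which is a unitary transvection $s$. Then
$\dim_{\F_2}[s,V]=2$, contrary to \eqref{e:equal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
Assume that $Z(G)$ contains no transvection. Let $B\le G$ and $m=\rk(B)$ be as
in Proposition \ref{p:B}, and let $V$ be a nontrivial composition factor of
$A$ as a $G$-module. Every such factor occurs in $[G,A]$.

\smallskip
\noindent\textbf{Step 1: A bound on $\dim[G,A]$. }
We claim that $B\cap Z(G)=1$. Suppose that $1\ne z\in B\cap Z(G)$. By
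Proposition \ref{p:groups}(a,b), either $p=2$ and $m\le5$, or $p=3$,
$M\cong M_{22}$, and $m\le3$. By \eqref{e:B} and Table \ref{tbl}, the
$G$-module $[z,A]\cong A/C_A(z)$ is too small to be nontrivial. Hence
$[G,A]\le C_A(z)$ and $[z,A]\le C_A(B)$. So $z$ acts trivially on $A/C_A(B)$,
and $\dim A/C_A(B)\le m$ by Proposition \ref{p:B}.

As $z$ is not a transvection, it follows that $\dim C_A(z)/C_A(B)\le m-2$. In
particular $m\ge2$, and since $Z(G)$ is cyclic, there is $t\in B\sminus Z(G)$.
Since $V$ is a subquotient of $C_A(z)$, we have $\dim[t,V]\le m-2$. By
\eqref{e:gen}, $\dim V\le9$ if $p=2$ and $\dim V\le2$ if $p=3$. This
contradicts Table \ref{tbl}, and proves the claim.

Thus $m\le\rk_p(M)$, and \eqref{e:gen} and \eqref{e:B} give
\begin{equation}\label{e:bound}
\dim[G,A]\le3m\le3\rk_2(M)\quad(p=2),\qquad\dim[G,A]\le8\quad(p=3,5).
\end{equation}
By Table \ref{tbl}, this excludes $p=5$, and also excludes $M_{11}$ and
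$M_{12}$ when $p=2$. In the remaining cases with $p\le3$, there is room for
only one nontrivial composition factor. So by Lemma \ref{l:one}, $A_0\cong V$
is one of the modules in the table, and is faithful for $G/O_p(G)$.

\smallskip
\noindent\textbf{Step 2: The case $p=2$. }
Suppose $M\cong M_{22}$ or $M_{23}$. For each $t\in B^\#$,
\[ 10\le\dim V\le3\dim[t,V]\le3m\le12, \]
so $m=\dim[t,V]=4$. By \eqref{e:B}, the subspace $C_V(B)+[t,V]$ of $C_V(t)$ has
codimension at most $4$ in $V$, and hence is equal to $C_V(t)$. Thus
\eqref{e:equal} holds. By Lemma \ref{l:three}, $G/O_2(G)\cong M$ and $V$ is the
Todd module. If instead $M\cong M_{24}$, then $V$ is the Todd or Golay module.

We next show that $Z(G)=1$; only $M\cong M_{22}$ needs an argument. Here
$Z(G)$ acts trivially on $V$ and $V^*$, so these modules have the same first
cohomology over $G$ as over $M$. By Proposition \ref{p:modules}(d), we can
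choose $W\in\{A,A^*\}$ whose nontrivial composition factor $V'$ satisfies
$H^1(G;V')=0$. By Lemma \ref{l:one}, $W/C_W(G)$ has a submodule isomorphic to
$V'$ with trivial quotient, and this extension splits. But $W/C_W(G)$ has no
nonzero fixed points, so $W/C_W(G)\cong V'$. For $z\in Z(G)$, the map $z-1$
therefore induces a $G$-homomorphism $V'\to C_W(G)$, which must be zero. So
$z=1$.

Since $|\Gamma/G|$ is odd, $\Gamma$ induces only inner automorphisms of $G$.
Since $V$ is absolutely simple, $\bG\cong G$, and (a) holds.

\smallskip
\noindent\textbf{Step 3: The case $p=3$. }
By Step 1 and Proposition \ref{p:groups}(a), $G\cong M_{11}$ or $2M_{12}$, and
it acts faithfully on the Todd or Golay module $V$. As $V\cong A_0$ extends to
$\Gamma$, Proposition \ref{p:modules}(b) shows that $\Gamma$ induces only inner
automorphisms of $G$. So $G\le\bG\le G\cdot\{\pm1\}$, and (b) holds.

\smallskip
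\noindent\textbf{Step 4: The case $p\ge7$. }
Let $T=\gen\tau$ be a Sylow $p$-subgroup of $G$; it has order $p$. No Mathieu
group is involved in $GL_2(p)$, so $\dim[\tau,A]>1$ by \eqref{e:gen}. Let
$\lambda$ and $\gamma$ be as in Proposition \ref{p:order-p}. A power of
$\gamma$ inverts $\tau$, so $p=11$ by Proposition \ref{p:groups}(c). Also,
$N=N_G(T)$ is cyclic modulo $TZ(G)$, so $N/T$ is abelian, and Proposition
\ref{p:Green} applies after extending scalars to $k=\overline\F_{11}$.

Since $\tau$ has only one nontrivial Jordan block, $G$ acts nontrivially on
only one indecomposable summand of $k\otimes A$. That summand has dimension at
most $11+1$ by Proposition \ref{p:Green}(a), and so $\dim[G,A]\le12$. By Table
\ref{tbl} and Lemma \ref{l:one}, $A_0\cong V$ is simple and faithful for $G$,
and $M\not\cong M_{24}$. By Proposition \ref{p:groups}(c), $\gamma$ induces an
outer automorphism of $M$. This excludes $M_{11}$, and by Proposition
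\ref{p:modules}(b) it excludes the $11$-dimensional modules for $M_{12}$.

Thus $G\cong2M_{12}$ or $2M_{22}$, $\dim V=10$ or $12$, and $N=Z(G)\times F$
with $F$ a Frobenius group of order $55$. We identify $A_0$ and $V$ with the
direct summand $[Z(G),A]$ of $A$. Then
\begin{equation}\label{e:gamma}
\text{$\gamma$ acts on $C_V(\tau)$ trivially or as
$\diag(1,\dots,1,\lambda^{-1})$.}
\end{equation}

Suppose $\dim V=12$. Then $G\cong2M_{12}$, and $\dim C_V(\tau)=2$ by
Proposition \ref{p:Green}(a). Choose $H\cong M_{11}$ with $F\le H\le G$. The
nontrivial linear character of $Z(G)\times H$ induces to a module of dimension
$12$, which by Table \ref{tbl} is $V$. So $H$ fixes some $0\ne v\in V$. The
subgroups $H$ and $\gamma H\gamma^{-1}$ generate $G$ by Proposition
\ref{p:groups}(a), so $v$ and $\gamma v$ are independent, and form a basis of
$C_V(\tau)$. Now $\gamma^2$ induces an inner automorphism of $G$, and hence acts
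on $V$ as a scalar times an element of $N\le Z(G)H$. So $\gamma^2v=cv$ for some
scalar $c$. Thus $\gamma^2$ is scalar on $C_V(\tau)$ while $\gamma$ is not.
This contradicts \eqref{e:gamma}, since $\lambda^2\ne1$. Hence $\dim V=10$.

It remains to determine $\bG$. Its center $C=C_{\bG}(G)$ is a group of scalars
containing $-1$, and $\bG/C\cong\Aut(M)$. If $|C|=10$, then $\bG/G$ is cyclic of
order $10$, so $\bG/Z(G)\cong\Aut(M)\times C_5$, and (c) holds.

Assume instead that $C=\{\pm1\}$. Then $\gamma^2$ acts on $V$ as an element of
$N$, and the image of $T\gen{\gamma^4}$ in $\bG$ is $F$. By Proposition
\ref{p:Green}(a), $V$ is a single Jordan block for $\tau$. The map $(\tau-1)^9$
induces an isomorphism $V/[\tau,V]\to C_V(\tau)$, and
$\gamma(\tau-1)^9=\lambda^{-1}(\tau-1)^9\gamma$ on $V$. So by \eqref{e:gamma},
$\gamma$ acts trivially on $C_V(\tau)$ or on $V/[\tau,V]$. Hence $F$ fixes a
nonzero vector in $V'=k\otimes V$ or in $V'=k\otimes V^*$.

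Let $W$ be the $kG$-module in Proposition \ref{p:modules}(c). Since
$\dim_kW\equiv1\pmod{11}$, its restriction to $N$ is the sum of a projective
module and a $1$-dimensional module $L$. As $L$ is self-dual and $|F|$ is odd,
$F$ acts trivially on $L$, while $Z(G)$ acts via $\pm1$. So $L$ embeds in
$V'|_N$. This embedding does not factor through a projective module, since
otherwise its image would lie in $(\tau-1)^{10}V'=0$. By Proposition
\ref{p:Green}(b), $\Hom_{kG}(W,V')\ne0$. This is impossible, because $W$ and
$V'$ are simple modules of different dimensions.
\end{proof}

\appendix
\section{Two examples}\label{s:examples}

The first example shows that central transvections do occur. It corresponds to
the case $B\le Z(G)$, which is not treated in the proof of
\cite[Theorem 3.3]{O}.

\begin{Ex}\label{ex:transv}
Let $\Gamma=2M_{12}$, with central involution $z$. Inducing the nontrivial
linear character of $\gen z\times M_{11}$ represents $\Gamma$ faithfully by
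signed permutation matrices, with $z=-I$. Thus $\Gamma\le C_2\wr\Sigma_{12}$.

Let $D=\gen{r,a}$ be dihedral of order $16$, where $|r|=8$ and $|a|=2$, and
embed $D$ diagonally in the base group of $D\wr\Sigma_{12}$. Put
$E=\gen{r^4}^{12}$. Let $H$ be the preimage of $\Gamma$ under the projection
\[ \gen{r^2}\wr\Sigma_{12}\longrightarrow
(\gen{r^2}/\gen{r^4})\wr\Sigma_{12}=C_2\wr\Sigma_{12}, \]
whose kernel is $E$. Then $[D,H]\le E$, so $K=HD$ is a group. Also,
$H\cap D=\gen{r^2}$, and $r^2$ maps to $z$.

The subgroup $A=E\gen a$ is elementary abelian of order $2^{13}$. It is
normalized by $H$, but not by $r$, since $rar^{-1}=r^2a$. So $N_K(A)=HA$, and
$N_K(A)/A\cong H/E\cong\Gamma$. The element $z$ acts on $A$ as the transvection
that fixes $E$ and sends $a$ to $r^4a$. Every nontrivial normal subgroup of
$\Gamma$ contains $z$, so $C_K(A)=A$ and $\Aut_K(A)\cong\Gamma$.

Let $S$ be a Sylow $2$-subgroup of $K$ containing $ED$. Then $A$ is not normal
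in $S$, and hence not in $\calf_S(K)$. So $\calf_S(K)$ realizes $(2M_{12},A)$.
\end{Ex}

The second example shows that the isomorphism types in Theorem \ref{ThA} must
refer to $\bG$ rather than to $\Gamma$.

\begin{Ex}\label{ex:product}
The $2$-fusion system of $Fi_{22}$ realizes $(M_{22},V)$, where $V$ is the Todd
module. So that of $Fi_{22}\times A_4$ realizes
$(M_{22}\times C_3,\,V\oplus\F_2^2)$. Here $A_0\cong V$, and the factor $C_3$
acts trivially on it.
\end{Ex}

\end{document}
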